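\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\e{\varepsilon}
\def\g{\gamma}
\def\s{\sigma}
\def\cM{{\mathcal M}}
\def\cA{{\mathcal A}}
\def\T{{\mathsf T}}
\def\gnpa{G_{n,p}^{\boldsymbol\alpha}}
\def\dnpa{D_{n,p}^{\boldsymbol\alpha}}

\title{Every color pattern of a Hamilton cycle in sparse expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given graphs $G_1,\ldots,G_n$ on the same $n$ vertices, we look for a Hamilton cycle whose $i$th edge lies in $G_i$ for every $i$. Such a cycle was known to exist when the graphs are dense or random. We show that a spectral gap suffices. If each $G_i$ is a regular graph or digraph of degree at least $d\ge(\g^{-1}\log n)^8$, with normalized second singular value at most $1-\g$, then there are at least $((1-o(1))d/e)^n$ such cycles. No relation between the $n$ graphs is assumed. We deduce Dirac-type theorems, for all color patterns at once, in sparse pseudorandom graphs and in randomly colored random graphs. The proof uses neither rotations nor absorbers. It tracks the proportion of vertex sets that are spanned by a correctly colored path.
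\end{abstract}

\section{Introduction}
Let $G_1,\ldots,G_r$ be graphs or digraphs on a common set $V$ of $n$ vertices, and think of the edges of $G_j$ as having color $j$. A {\em pattern} is a map $\chi:[n]\to[r]$, where $[k]=\{1,\ldots,k\}$. A Hamilton cycle $v_0v_1\ldots v_n$, with $v_n=v_0$, has pattern $\chi$ if $v_{i-1}v_i\in G_{\chi(i)}$ for all $i$. The collection is {\em Hamilton-universal} if every pattern occurs. A graph may be listed more than once, so the essential case is $r=n$ and $\chi(i)=i$.

Patterns have been studied in two settings. (i) In randomly colored random graphs, periodic patterns were treated in \cite{AF} and \cite{EFK}. Chakraborti, Frieze and Hasabnis \cite{CFH} treated patterns made of $r$ monochromatic intervals, and singled out arbitrary patterns as the hardest problem. A single arbitrary pattern was considered in \cite{FP}, and the analogous problem for orientations was solved in \cite{Mo}. Christoph, Martinsson and Milojevi\'c \cite{CMM} showed that $n$ independent copies of $G_{n,p}$ are w.h.p.\ Hamilton-universal when $p\ge C\log n/n$. (ii) Bowtell, Morris, Pehova and Staden \cite{BMPS} showed that any graphs of minimum degree at least $(1/2+\e)n$ are Hamilton-universal; see also \cite{HHMO}. The last two theorems are the closest to ours. The first depends on randomness, through a coupling of McDiarmid, and the second depends on density.

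With only one color, neither randomness nor density is needed, because expansion is enough. An $(n,d,\lambda)$-graph is Hamiltonian if $d/\lambda$ is a large constant \cite{DMMPS}. It is also Hamiltonian if $\lambda\le(1-\g)d$ and $d$ is a large enough polynomial in $\g^{-1}\log n$, by work of Brada\v{c} and Janzer \cite{BJ} and M\"uyesser \cite{Mu}. The rotations, absorbers and routers in these proofs all use the same edge at different positions of the cycle. This is not possible when the $G_i$ are, for example, edge-disjoint. Our first theorem shows that a spectral gap nevertheless forces every pattern.

Let $J$ be the $V\times V$ matrix with all entries $1/n$, and let $\|\cdot\|$ denote the operator norm. A {\em $(d,\g)$-matrix} is a doubly stochastic $V\times V$ matrix $P$ with all entries at most $1/d$ and $\|P-J\|\le1-\g$. The main example is the normalized adjacency matrix of a regular graph or digraph of degree at least $d$ whose normalized second singular value is at most $1-\g$.

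\begin{theorem}\label{th1}
Let $n$ be sufficiently large, let $0<\g\le1$ and let $d\ge(\g^{-1}\log n)^8$. Let $P_1,\ldots,P_{n-1}$ be any $(d,\g)$-matrices, and let $x,y\in V$ be distinct. Then there are at least $((1-o(1))d/e)^n$ orderings $x=v_0,v_1,\ldots,v_{n-1}=y$ of $V$ such that $P_i(v_{i-1},v_i)>0$ for all $i\in[n-1]$.
\end{theorem}

Given one more matrix $P_n$, we get Hamilton cycles by choosing $x\ne y$ with $P_n(y,x)>0$. Since the transpose of a $(d,\g)$-matrix is a $(d,\g)$-matrix, the direction of each edge can be prescribed along with its color. The count is best possible up to the $o(1)$ term. Indeed, by Br\'egman's theorem \cite{Br}, a single $d$-regular digraph has at most $(d!)^{n/d}=((1+o(1))d/e)^n$ Hamilton cycles.

Regularity can be replaced by a combinatorial condition. We regard a graph as a symmetric digraph, and write $e(X,Y)$ for the number of edges directed from $X$ to $Y$. A digraph on $V$ is a {\em $(d,\e)$-expander} if all of its in- and out-degrees are at most $d$ and
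\[
e(X,Y)\ge\e d\min\{|X|,|Y|\}\qquad\text{whenever }|X|+|Y|\ge n.
\]
This is a sparse form of the robust outexpansion of K\"uhn, Osthus and Treglown \cite{KOT}.

\begin{theorem}\label{th2}
Let $n$ be sufficiently large and let $0<\e\le1$. If each $G_j$ is a $(d_j,\e)$-expander with $d_j\ge2^{41}\e^{-33}\log^8n$, then $G_1,\ldots,G_r$ is Hamilton-universal.
\end{theorem}

Our last two theorems are of Dirac type. For one color, such results were proved for random graphs in \cite{LS} and for pseudorandom graphs in \cite{DKL}. Let $\gnpa$ be $G_{n,p}$ with its edges colored independently, color $j\in[r]$ having probability $\alpha_j$. Define the colored random digraph $\dnpa$ in the same way, and let $\alpha_{\min}=\min_j\alpha_j$. Here $r$ and the $\alpha_j$ may depend on $n$.

\begin{theorem}\label{th3}
For every $\e>0$ there is $C$ such that the following holds for large $n$. For $j\in[r]$, let $G_j$ be an $(n,d_j,\lambda_j)$-graph on $V$ with $d_j\ge C\log^8n$ and $\lambda_j\le\e d_j/2$. Let $H_j$ be a spanning subgraph of $G_j$ with minimum degree at least $(1/2+\e)d_j$. Then $H_1,\ldots,H_r$ is Hamilton-universal.
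\end{theorem}

\begin{theorem}\label{th4}
For every $\e>0$ there is $C$ such that the following holds w.h.p.\ if $\alpha_{\min}p\ge C\log^8n/n$. Every subgraph of $\gnpa$ that keeps at least a $1/2+\e$ fraction of the edges of each color at each vertex contains a Hamilton cycle of every pattern. The same is true of $\dnpa$, with the condition imposed on in-edges and on out-edges.
\end{theorem}

The case $G_j=K_n$ of Theorem \ref{th3} is the theorem of \cite{BMPS}, which is thus extended from linear to polylogarithmic degree. The constant $1/2$ in Theorem \ref{th4} cannot be lowered. Deleting the edges across a fixed bisection disconnects the graph, and w.h.p.\ it keeps a $1/2-o(1)$ fraction of each color at each vertex.

We do not expect the exponent $8$ to be optimal. Smaller degrees are known to suffice for one undirected graph \cite{Mu} and for independent random graphs \cite{CMM}. What is new here is that the $n$ graphs are sparse, deterministic and unrelated to one another.

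\section{Preliminaries}
This section states three structural lemmas, whose proofs are postponed to Section \ref{fin}. Theorem \ref{th1} is proved in Section \ref{pth1}, and the other theorems are deduced from it in Sections \ref{pth2} and \ref{pth34}.

Logarithms are natural. All asymptotic statements are as $n\to\infty$, uniformly in the other parameters. An event holds {\em w.v.h.p.}\ if its probability is $1-n^{-\omega(1)}$, so polynomially many such events hold together w.v.h.p. We write $(a)_j=a(a-1)\cdots(a-j+1)$ and $M(v,S)=\sum_{w\in S}M(v,w)$. The diagonal projection onto $S\subseteq V$ is denoted by $I_S$.

Fix $P_1,\ldots,P_{n-1}$ as in Theorem \ref{th1}, and let $\cM$ consist of these matrices and their transposes. Put
\[
K=d^{1/7},\quad \eta=\frac1K,\quad L=\left\lceil\frac{20\log n}{\g}\right\rceil,\quad k_0=\left\lceil\frac{n}{K^4}\right\rceil,\quad z=\left\lceil\frac n{K^3}\right\rceil.
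\]
We have $d\le n$ and $\g^{-1}\log n\le K^{7/8}$. Hence
\begin{equation}\label{par}
K^7\le n,\qquad \log n=o(K),\qquad L\le21K^{7/8},\qquad \eta L=o(1),\qquad \eta=o(\g).
\end{equation}

A set $S\subseteq V$ is {\em balanced} if $M(v,S)=(1\pm\eta)|S|/n$ for all $v\in V$ and $M\in\cM$. A pair $(S,T)$ of disjoint nonempty sets is {\em good} if both sets are balanced and
\[
\|I_S(M-J)I_T\|\le\Big(1-\frac\g2\Big)\frac{\sqrt{|S||T|}}{n}\qquad\text{for all }M\in\cM.
\]
This definition is symmetric in $S$ and $T$.

\begin{lemma}\label{sample}
A uniformly random pair of disjoint subsets of $V$ of given sizes, both at least $k_0$, is good w.v.h.p.
\end{lemma}

\begin{lemma}\label{hall}
Let $(S,T)$ be good and let $M\in\cM$.
\begin{enumerate}[(a)]
\item Suppose that $X\subseteq S$ and $Y\subseteq T$ are such that $M$ vanishes on $X\times(T\setminus Y)$. Let $a=|X|/|S|$ and $b=|Y|/|T|$. Then $b-a\ge\frac\g6\min\{a+b,\,2-a-b\}$.
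\item Let $\kappa=1+12\eta/\g$. There is a probability distribution $\pi$ on $S\times T$ with uniform marginals such that $\pi(u,w)\le\kappa nM(u,w)/(|S||T|)$ for all $u,w$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{mix}
Let $L/3\le\ell\le L$ and $M_0,\ldots,M_\ell\in\cM$. Suppose that $(S_j,S_{j+1})$ is good for $1\le j<\ell$. Then for all $u,v\in V$,
\[
\omega(u,v):=\prod_{j=1}^\ell\frac n{|S_j|}\sum_{s_1\in S_1,\ldots,s_\ell\in S_\ell}M_0(u,s_1)M_1(s_1,s_2)\cdots M_\ell(s_\ell,v)=\frac{1+o(1)}n.
\]
\end{lemma}

\section{Proof of Theorem \ref{th1}}\label{pth1}
We first set aside two reservoirs. Let $\delta=n^{-10}$. Order $V$ uniformly at random, and call the ordering {\em good} if any two disjoint intervals of it, each of length at least $k_0$, form a good pair. By Lemma \ref{sample} the ordering is good w.v.h.p. This remains true after conditioning on the first two vertices being $x$ and $y$, an event of probability at least $n^{-2}$.

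Divide the next $2Lz$ positions into intervals $Z_1,\ldots,Z_L,Z_1',\ldots,Z_L'$ of length $z$. By averaging, we can fix the vertices in these positions so that the ordering is good with conditional probability at least $1-\delta/2$. Let
\[
Z=\bigcup_jZ_j,\qquad Z'=\bigcup_jZ_j',\qquad U=V\setminus(Z\cup Z'\cup\{x,y\}),\qquad N=|U|=(1-o(1))n.
\]
The sets $Z$ and $Z'$ are balanced, and the pairs $(Z_j,Z_{j+1})$ and $(Z'_j,Z'_{j+1})$ are good.

Let $k_0\le k\le N/2$. A $k$-set $W\subseteq U$ is {\em typical} if, given that its elements are the first $k$ vertices of $U$, the ordering is good with probability at least $1/2$. By Markov's inequality, all but a $\delta$ fraction of the $k$-subsets of $U$ are typical. A typical $W$ has the following properties.
\begin{enumerate}[{\bf T1}]
\item The pair $(W,U\setminus W)$ is good.
\item If $T_1,\ldots,T_L$ are uniformly random disjoint $k_0$-subsets of $U\setminus W$, then with probability at least $1/2$ all the pairs $(T_j,T_{j+1})$ are good.
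\end{enumerate}

A {\em $k$-state} is a pair $(W,v)$ with $v\in W\subseteq U$ and $|W|=k$. There are $\Sigma_k=k\binom Nk$ of them, and $\mu$ denotes the uniform probability measure on them. A {\em $c$-realization} of $(W,v)$ is a sequence of distinct vertices $x=v_0,v_1,\ldots,v_t=v$ such that $P_i(v_{i-1},v_i)>0$ for all $i\in[t]$ and
\[
\{v_1,\ldots,v_t\}=W\cup(Z\setminus Q)\qquad\text{for some }Q\subseteq Z\text{ with }|Q|=c.
\]
The elements of $Q$ are its {\em holes}. The length $t=|Z|-c+k$ depends only on $c$ and $k$. The state does not record where the holes are. Let $F_c(k)$ be the proportion of $k$-states that are $c$-realizable, and let $c_0=|Z|-Lk_0$. The proof has four steps.

\begin{enumerate}[{\bf Step 1}]
\item Show that almost every $k_0$-state is $c_0$-realizable, by linking its vertices through $Z$.
\item Show that $F_c(k)$ is essentially nondecreasing in $k$. Moreover, its increments bound how often $c$-realizability changes when a vertex is added.
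\item Remove the holes, obtaining $F_0(k_1)\ge1-1/n$ for some $k_1=o(n)$.
\item Do the same backwards from $y$, using $Z'$, and join the two paths in the middle.
\end{enumerate}

Step 3 is the heart of the proof, and the idea is as follows. Any $c$-realization can be continued by a short detour through one of its holes, which leads to a $(c-1)$-realizable state. If $F_{c-1}$ is not growing, then by Step 2 $(c-1)$-realizability rarely changes along a detour. So the state at the start of the detour was usually $(c-1)$-realizable already, by some path that may be quite different from the one we began with.

\subsection{Validation of Step 1}
We use random walks with both ends prescribed, as in the connecting lemma of \cite{BJ}.

\begin{lemma}\label{start}
$F_{c_0}(k_0)\ge1-\delta$.
\end{lemma}
\begin{proof}
Let $u_0=x$, and let $u_1,\ldots,u_{k_0}$ be a uniformly random sequence of distinct vertices of $U$. Then $(\{u_1,\ldots,u_{k_0}\},u_{k_0})$ is a uniformly random $k_0$-state.

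Given this sequence, choose a {\em link} $(s_1,\ldots,s_L)\in Z_1\times\cdots\times Z_L$ for each $j\in[k_0]$, independently, with probability proportional to
\[
M_0(u_{j-1},s_1)M_1(s_1,s_2)\cdots M_L(s_L,u_j),\qquad\text{where }M_i=P_{(j-1)(L+1)+i+1}.
\]
By Lemma \ref{mix} these products are not all zero. If the links are pairwise disjoint, then together with the $u_j$ they form a $c_0$-realization of the state.

For $s\in Z$, let $\Lambda(s)$ be the expected number of links containing $s$, given $u_1,\ldots,u_{k_0}$. We claim that w.v.h.p.\ $\Lambda(s)\le50/K$ for all $s$. Suppose that $s\in Z_i$ with $i\le L/2$. With $M_0,\ldots,M_L$ the matrices of link $j$, put
\[
\phi_j(u)=2\Big(\frac nz\Big)^{i}\sum_{s_1\in Z_1,\ldots,s_{i-1}\in Z_{i-1}}M_0(u,s_1)\cdots M_{i-1}(s_{i-1},s).
\]
Apply Lemma \ref{mix} to $Z_1,\ldots,Z_L$ and to $Z_{i+1},\ldots,Z_L$. It shows that link $j$ contains $s$ with probability at most $\phi_j(u_{j-1})$. The layers are balanced and $(1+\eta)^L\le2$, so
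\[
\max_u\phi_j(u)\le\frac{4n}{zd}\le\frac4{K^4},\qquad\sum_{u\in V}\phi_j(u)\le\frac{4n}z.
\]
For $j\ge2$, given the earlier terms of the sequence, $u_{j-1}$ takes each value with probability at most $2/n$. So $\phi_j(u_{j-1})$ has conditional mean at most $8/z$. Since $e^{\xi}\le1+2\xi$ on $[0,1]$ and $k_0/z\le2/K$,
\[
\E\exp\Big(\frac{K^4}4\sum_{j\ge2}\phi_j(u_{j-1})\Big)\le\exp\Big(\frac{4K^4k_0}{z}\Big)\le\exp(8K^3).
\]
Hence the sum exceeds $48/K$ with probability at most $\exp(-4K^3)$. The term $j=1$ is at most $4/K^4$. For $i>L/2$ the same argument applies from the other end of each link, with $u_j$ in place of $u_{j-1}$. This proves the claim.

Fix a sequence for which the claim holds. Let $A_{jj'}$ be the event that links $j$ and $j'$ intersect. Each link has $L$ vertices, so $\sum_{j'\ne j}\Pr(A_{jj'})\le50L/K$ for each $j$. The event $A_{jj'}$ is independent of the family of events that involve neither $j$ nor $j'$. The remaining events have total probability at most $100L/K<1/4$. The Lov\'asz Local Lemma \cite[Chapter 5]{AS}, with weights $2\Pr(A_{jj'})$, shows that the links can be chosen pairwise disjoint.
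\end{proof}

\subsection{Validation of Step 2}
The next lemma is a strengthened form of the local LYM inequality for realizable states. We write $W+w$ for $W\cup\{w\}$, where $w\in U\setminus W$.

\begin{lemma}\label{mono}
Let $0\le c\le c_0$ and $k_0\le k\le N/2$. There are a set $\cA_k$ of $k$-states and a set $\cA'_k$ of $(k+1)$-states with the following properties.
\begin{enumerate}[(a)]
\item If $|W|=k$ and exactly one of the states $(W,v)$ and $(W+w,w)$ is $c$-realizable, then $(W,v)\in\cA_k$ or $(W+w,w)\in\cA_k'$.
\item $\mu(\cA_k)+\mu(\cA_k')\le\frac6\g\big(F_c(k+1)-F_c(k)+2\delta\big)$.
\end{enumerate}
In particular, $F_c(k+1)\ge F_c(k)-2\delta$.
\end{lemma}
\begin{proof}
For a $k$-set $W\subseteq U$, let
\begin{align*}
X&=\{v\in W:(W,v)\text{ is $c$-realizable}\},\\
Y&=\{w\in U\setminus W:(W+w,w)\text{ is $c$-realizable}\},
\end{align*}
and let $a=|X|/k$ and $b=|Y|/(N-k)$. The map $(W,w)\mapsto(W+w,w)$ is a bijection onto the $(k+1)$-states. So for a uniformly random $W$ we have $\E a=F_c(k)$ and $\E b=F_c(k+1)$.

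If $a+b\le1$, put the states $(W,v)$ with $v\in X$ into $\cA_k$, and the states $(W+w,w)$ with $w\in Y$ into $\cA_k'$. If $a+b>1$, use instead $v\in W\setminus X$ and $w\in(U\setminus W)\setminus Y$. Then (a) holds, and
\[
\mu(\cA_k)+\mu(\cA'_k)=\E\min\{a+b,\,2-a-b\}.
\]
Let $t=|Z|-c+k$. If $v\in X$, $w\in U\setminus W$ and $P_{t+1}(v,w)>0$, then appending $w$ to a realization of $(W,v)$ shows that $w\in Y$. By {\bf T1} and Lemma \ref{hall}(a), the quantity $b-a-\frac\g6\min\{a+b,2-a-b\}$ is therefore nonnegative for typical $W$. It is at least $-2$ for every $W$. Taking expectations gives (b).
\end{proof}

\subsection{Validation of Step 3}
Let $\theta=\g/(48|Z|)$.

\begin{lemma}\label{hole}
For $1\le c\le c_0$ and $k_0\le k\le N/3$,
\[
F_{c-1}(k+L+1)\ge F_{c-1}(k)+\theta c\big(F_c(k)-F_{c-1}(k)\big)-3L\delta.
\]
\end{lemma}
\begin{proof}
Put $t=|Z|-c+k$ and $N'=N-k$. A {\em detour} consists of a $k$-state $(W,w_0)$ with $W$ typical, distinct vertices $w_1,\ldots,w_{L+1}\in U\setminus W$, and a vertex $q\in Z$. It stands for the walk $w_0,w_1,\ldots,w_L,q,w_{L+1}$. For $0\le j\le L+1$, its {\em $j$th state} is $(W\cup\{w_1,\ldots,w_j\},w_j)$. Its {\em weight} is
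\[
\frac{n^{L+2}}{\Sigma_k\,|Z|\,(N')_{L+1}}\cdot\Pi,\qquad\text{where}\quad\Pi=\Big(\prod_{i=1}^LP_{t+i}(w_{i-1},w_i)\Big)P_{t+L+1}(w_L,q)P_{t+L+2}(q,w_{L+1}).
\]
These weights do not depend on any choice of realizations. We need two estimates.
\begin{enumerate}[{\bf W1}]
\item For a $k$-state $(W,w_0)$ with $W$ typical, and for $q\in Z$, the detours with these data have total weight at least $1/(4|Z|\Sigma_k)$.
\item For $0\le j\le L+1$, the detours with a given $j$th state have total weight at most $2/\Sigma_{k+j}$.
\end{enumerate}

For {\bf W1}, choose $T_1,\ldots,T_L$ as in {\bf T2}. Define $\omega(w_0,q)$ as in Lemma \ref{mix}, using these sets and the matrices $P_{t+1},\ldots,P_{t+L+1}$. By that lemma, $\E\,\omega(w_0,q)\ge1/(3n)$. Given distinct $w_1,\ldots,w_L\in U\setminus W$, the probability that $w_i\in T_i$ for all $i$ is $k_0^L/(N')_L$. Hence
\[
\sum_{w_1,\ldots,w_L}\Big(\prod_{i=1}^LP_{t+i}(w_{i-1},w_i)\Big)P_{t+L+1}(w_L,q)=\frac{(N')_L}{n^L}\,\E\,\omega(w_0,q)\ge\frac{(N')_L}{3n^{L+1}},
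\]
where the sum is over distinct vertices of $U\setminus W$. Since $U\setminus W$ is balanced, summing over $w_{L+1}$ gives a further factor of at least $(1-\eta)N'/n-L/d=(1-o(1))N'/n$. This proves {\bf W1}.

For {\bf W2}, let $(S,u)$ be the $j$th state of at least one detour. Then $S$ is a typical $k$-set together with at most $L+1$ more vertices, and $(L+1)/d\le\eta k/n$ by \eqref{par}. So for all $v\in V$ and $M\in\cM$,
\[
M(v,S)\le(1+2\eta)\frac kn,\qquad M(v,U\setminus S)\le(1+\eta)\frac{N'}n,\qquad M(v,Z)\le(1+\eta)\frac{|Z|}n.
\]
A detour with $j$th state $(S,u)$ is determined by $w_0,\ldots,w_{j-1}\in S$, by $w_{j+1},\ldots,w_{L+1}\in U\setminus S$, and by $q\in Z$. Sum $\Pi$ over these vertices one at a time, working from the two ends of the walk towards $u$. This bounds the total weight by
\[
\frac{(1+2\eta)^{L+2}}{\Sigma_k}\cdot\frac{k^j(N')^{L+1-j}}{(N')_{L+1}}.
\]
Also,
\[
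\Sigma_{k+j}=\frac{\Sigma_k\,(N')_j}{k(k+1)\cdots(k+j-1)}\le\frac{\Sigma_k\,(N')_j}{k^j}.
\]
As $\eta L=o(1)$ and $L^2=o(N')$, the total weight is at most $(1+o(1))/\Sigma_{k+j}$. This proves {\bf W2}.

Now let $\Gamma$ be the total weight of the detours whose last state is $(c-1)$-realizable but whose $0$th state is not. We bound $\Gamma$ from both sides.

At least $(F_c(k)-F_{c-1}(k)-\delta)\Sigma_k$ of the $k$-states $(W,w_0)$ have $W$ typical and are $c$-realizable but not $(c-1)$-realizable. For each of them fix a $c$-realization, with set of holes $Q$. A detour from $(W,w_0)$ with $q\in Q$ and $\Pi>0$ extends this realization to a $(c-1)$-realization of its last state. By {\bf W1},
\[
\Gamma\ge\frac c{4|Z|}\big(F_c(k)-F_{c-1}(k)-\delta\big).
\]

On the other hand, along any detour counted by $\Gamma$ there is a $j\le L$ such that exactly one of the $j$th and $(j+1)$st states is $(c-1)$-realizable. Apply Lemma \ref{mono} with $c-1$ in place of $c$. Either the $j$th state lies in $\cA_{k+j}$, or the $(j+1)$st state lies in $\cA'_{k+j}$. By {\bf W2} and Lemma \ref{mono}(b),
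\[
\Gamma\le2\sum_{j=0}^L\big(\mu(\cA_{k+j})+\mu(\cA'_{k+j})\big)\le\frac{12}\g\big(F_{c-1}(k+L+1)-F_{c-1}(k)+2(L+1)\delta\big).
\]
The lemma follows from the two bounds, since $\theta c\le1$.
\end{proof}

We now treat all values of $c$ together. Let $\Phi(k)=\sum_{c=0}^{c_0-1}(1-F_c(k))$. Summation by parts gives
\[
\sum_{c=1}^{c_0}c\big(F_c(k)-F_{c-1}(k)\big)=\Phi(k)-c_0\big(1-F_{c_0}(k)\big),
\]
and $1-F_{c_0}(k)\le3n\delta$ by Lemmas \ref{start} and \ref{mono}. So summing Lemma \ref{hole} over $c$ gives
\[
\Phi(k+L+1)\le(1-\theta)\Phi(k)+n^{-7}\qquad\text{for }k_0\le k\le N/3.
\]
Let $k_1=k_0+(L+1)\lceil3\theta^{-1}\log n\rceil$. Since $|Z|=Lz$, we have by \eqref{par} that
\begin{equation}\label{k1}
k_1=O(L^3z)=O(K^{-3/8}n).
\end{equation}
In particular $k_1\le N/3$, so we can iterate from $\Phi(k_0)\le n$ to get $\Phi(k_1)\le n^{-2}+n^{-6}$. Therefore
\begin{equation}\label{noholes}
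F_0(k_1)\ge1-1/n.
\end{equation}

\subsection{Step 4: Joining the two halves}
For existence it would be enough to continue with Lemma \ref{mono}. To obtain the count we use Lemma \ref{hall}(b) instead. Let $g(W,v)$ be the number of $0$-realizations of $(W,v)$. For $k\ge k_1$ and a $k$-state $(W,v)$, put
\[
B_k=\prod_{j=k_1}^{k-1}\frac{dj}{\kappa n},\qquad h(W,v)=\min\Big\{1,\frac{g(W,v)}{B_k}\Big\}.
\]
Let $H_k$ be the mean of $h$ over the $k$-states. By \eqref{noholes}, $H_{k_1}\ge1-1/n$.

Let $W$ be a typical $k$-set with $k_1\le k\le N/2$, and let $M=P_{|Z|+k+1}$. Take $\pi$ from Lemma \ref{hall}(b) for the pair $(W,U\setminus W)$. The entries of $M$ are at most $1/d$, so for $w\in U\setminus W$,
\[
g(W+w,w)\ge d\sum_{v\in W}M(v,w)g(W,v)\ge\frac{dk}{\kappa n}(N-k)\sum_{v\in W}\pi(v,w)g(W,v).
\]
Since $(N-k)\sum_v\pi(v,w)=1$, it follows that $h(W+w,w)\ge(N-k)\sum_v\pi(v,w)h(W,v)$. Averaging over $w$ and then over $W$ gives $H_{k+1}\ge H_k-\delta$. Hence $H_k\ge3/4$ for $k_1\le k\le N/2+1$.

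Everything above applies equally to $y$, $Z'$ and the matrices $P_{n-1}^\T,P_{n-2}^\T,\ldots$ in place of $x$, $Z$ and $P_1,P_2,\ldots$. Let $g'$ and $h'$ be the resulting functions.

Take $k=\lceil N/2\rceil$ and $k'=N+1-k$. If $(W,v)$ is a uniformly random $k$-state and $W'=(U\setminus W)+v$, then $(W',v)$ is a uniformly random $k'$-state. As $hh'\ge h+h'-1$, we have $\E[h(W,v)h'(W',v)]\ge1/2$.

A $0$-realization of $(W,v)$ from $x$, followed by a reversed $0$-realization of $(W',v)$ from $y$, visits every vertex of $V$ exactly once. Its $i$th step has positive weight in $P_i$. Different choices give different orderings. Also, $B_k\ge(d/\kappa)^{k-k_1}(k-1)!/n^{k-1}$ and $\Sigma_k(k-1)!\,(k'-1)!=N!$. So the number of orderings is at least
\[
\frac12\Sigma_kB_kB_{k'}\ge\frac12\Big(\frac d\kappa\Big)^{N+1-2k_1}\frac{N!}{n^{N-1}}\ge\frac12\Big(\frac d\kappa\Big)^{N+1-2k_1}e^{-n},
\]
where we used $N!/n^N\ge n!/n^n\ge e^{-n}$. By \eqref{k1}, the exponent of $d/\kappa$ is $n-O(K^{-3/8}n)$. Since $\log d=7\log K$ and $\kappa=1+o(1)$, the bound is $((1-o(1))d/e)^n$. This proves Theorem \ref{th1}.\qed

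\section{Proof of Theorem \ref{th2}}\label{pth2}
We show that every $(d,\e)$-expander $G$ supports an $(\e d/2,\e^4/32)$-matrix. Theorem \ref{th1} then applies, since $d\ge2^{41}\e^{-33}\log^8n$ gives $\e d/2\ge(32\e^{-4}\log n)^8$. We write $\overline X=V\setminus X$.

We seek a doubly stochastic $P$ whose entries lie in $[\frac{\e}{2d},\frac2{\e d}]$ on the edges of $G$ and vanish elsewhere. By Hoffman's circulation theorem \cite[Section 11.2]{Sch}, such a $P$ exists if
\begin{equation}\label{hoff}
|X|-|Y|\le\frac2{\e d}\,e(X,\overline Y)-\frac\e{2d}\,e(\overline X,Y)\qquad\text{for all }X,Y\subseteq V.
\end{equation}
Let $\Delta=|X|-|Y|$ and $s=\min\{|X|,|\overline Y|\}$. Then $\min\{|\overline X|,|Y|\}=s-\Delta$, so $e(\overline X,Y)\le d(s-\Delta)$.

If $\Delta\ge0$, then $e(X,\overline Y)\ge\e ds$, and the right side of \eqref{hoff} is at least $2s-s\ge\Delta$. If $\Delta<0$, add $|\Delta|$ vertices to the larger of $X$ and $\overline Y$ and apply the expansion property. This gives $e(X,\overline Y)\ge\e ds-d|\Delta|$. Since $\frac2{\e d}\ge\frac1{2d}$, the right side of \eqref{hoff} is at least
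\[
\tfrac12(\e s-|\Delta|)-\tfrac\e2(s+|\Delta|)\ge-|\Delta|.
\]
So $P$ exists.

Consider the weighted bipartite graph on two copies of $V$ with edge weights $P(u,w)$. All of its weighted degrees are $1$, and its second largest eigenvalue is $\|P-J\|$. Take sets $X$ and $Y$ in the two copies, with $|X|+|Y|\le n$. If $|X|\ge|Y|$, then the weight leaving $X\cup Y$ is at least
\[
\frac\e{2d}\,e(X,\overline Y)\ge\frac{\e^2}2|X|\ge\frac{\e^2}4(|X|+|Y|).
\]
The case $|Y|\ge|X|$ is symmetric. So the conductance $\varphi$ is at least $\e^2/4$. Cheeger's inequality \cite[Chapter 13]{LP} says that the second largest eigenvalue is at most $1-\varphi^2/2$. Hence $\|P-J\|\le1-\e^4/32$.\qed

\section{Proof of Theorems \ref{th3} and \ref{th4}}\label{pth34}
We may assume that $\e\le1/2$. Suppose that a digraph $G$ has all in- and out-degrees at most $2d$, and that
\begin{equation}\label{upper}
e_G(X,Y),\ e_G(Y,X)\le\Big(\frac12+\frac\e2\Big)d|X|\qquad\text{whenever }|Y|\le\min\{|X|,n/2\}.
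\end{equation}
Let $H\subseteq G$ have all in- and out-degrees at least $(1/2+3\e/4)d$. If $|X|+|Y|\ge n$ and $|X|\le|Y|$, then $|\overline Y|\le\min\{|X|,n/2\}$, and so
\[
e_H(X,Y)\ge\Big(\frac12+\frac{3\e}4\Big)d|X|-e_G(X,\overline Y)\ge\frac\e4d|X|.
\]
The case $|Y|\le|X|$ is the same, using in-degrees. Thus $H$ is a $(2d,\e/8)$-expander. By Theorem \ref{th2}, it suffices to check these hypotheses for each color.

In Theorem \ref{th3}, the bound \eqref{upper} follows from the expander mixing lemma, which states that $e_G(X,Y)\le d|X||Y|/n+\lambda\sqrt{|X||Y|}$.

In Theorem \ref{th4} there are at most $n$ colors. The edges of color $j$ form a binomial random graph or digraph $G$ with edge probability $\alpha_jp$; put $d=\alpha_jpn$. By the Chernoff bound, w.v.h.p.\ all degrees in $G$ are $(1\pm\e/10)d$. Then the edges of color $j$ that are kept have all degrees at least $(1/2+3\e/4)d$. There are at most $(n+1)^{2s}$ pairs $X,Y$ in \eqref{upper} with $|X|=s$. For each of them, $e_G(X,Y)$ and $e_G(Y,X)$ are sums of independent variables in $[0,2]$, with mean at most $ds/2$. So the pair violates \eqref{upper} with probability $\exp(-\Omega(\e^2ds))$, and \eqref{upper} holds w.v.h.p.\qed

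\section{Structural lemmas}\label{fin}

\subsection{Proof of Lemma \ref{sample}}
For small sets, statements of this kind go back to Ferber, Han, Mao and Vershynin \cite{FHMV}. The proof by repeated use of the matrix Bernstein inequality appears in \cite{Mu}. We need to allow large sets as well.

The inequality \cite[Theorem 1.4]{Tr} is as follows. Let $X_u$ be independent symmetric random matrices of dimension at most $n$, with $\E X_u=0$, $\|X_u\|\le R$ and $\|\sum_u\E X_u^2\|\le\nu$. Then
\[
\Pr\Big(\Big\|\sum_uX_u\Big\|\ge\xi\Big)\le2n\exp\Big(-\frac{\xi^2/2}{\nu+R\xi/3}\Big).
\]
Let $a_u$, for $u\in A\subseteq V$, be vectors of dimension at most $n$ with $\|a_u\|^2\le R$ and $\|\sum_ua_ua_u^\T\|\le\Lambda$. Let $S$ be a uniformly random subset of $A$ of size $\rho|A|$. Then
\begin{equation}\label{bern}
\Pr\Big(\Big\|\sum_{u\in S}a_ua_u^\T-\rho\sum_{u\in A}a_ua_u^\T\Big\|>\eta\rho\Lambda\Big)\le2n(n+1)\exp\Big(-\frac{\eta^2\rho\Lambda}{3R}\Big).
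\end{equation}
To see this, include each $u$ independently with probability $\rho$, and take $X_u=(1_{u\in S}-\rho)a_ua_u^\T$ and $\nu=\rho R\Lambda$. Then condition on $|S|=\rho|A|$, which has probability at least $1/(n+1)$. In each application below we have $\rho\ge K^{-4}$ and $\Lambda/R\ge d/3$. The right side of \eqref{bern} is then at most $2n(n+1)e^{-K/9}=n^{-\omega(1)}$.

Let $(S,T)$ be the random pair, and let $\s=|S|/n$ and $\tau=|T|/n$. By symmetry we may assume that $\s\le1/2$. Taking the scalars $a_u=M(v,u)^{1/2}$ in \eqref{bern} shows that $S$ and $T$ are balanced w.v.h.p.

Fix $M\in\cM$ and put $E=M-J$. The rows and columns of $E$ have squared norm at most $1/d$. Apply \eqref{bern} with $\Lambda=1$ to the rows indexed by $S$, and to the columns indexed by $\overline S$. W.v.h.p.,
\[
\|E^\T I_SE-\s E^\T E\|\le\eta\s,\qquad\|EI_{\overline S}\|^2\le(1-\s)(1-\g)^2+\eta.
\]
Consequently,
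\[
\|I_SEI_{\overline S}\|^2=\|I_{\overline S}E^\T I_SEI_{\overline S}\|\le\s\|EI_{\overline S}\|^2+\eta\s\le\s\big((1-\s)(1-\g)^2+2\eta\big)\le\s.
\]
Condition on a balanced $S$ for which this holds. The columns of $I_SE$ have squared norm at most $(1+\eta)\s/d+\s/n\le3\s/d$. The set $T$ is a uniformly random subset of $\overline S$ of relative size $\rho=\tau/(1-\s)$. Apply \eqref{bern} to these columns with $\Lambda=\s$. W.v.h.p.,
\[
\|I_SEI_T\|^2\le\rho\|I_SEI_{\overline S}\|^2+\eta\rho\s\le\s\tau\big((1-\g)^2+6\eta\big)\le\s\tau(1-\g/2)^2.
\]
A union bound over $M\in\cM$ completes the proof.\qed

\subsection{Proof of Lemma \ref{hall}}
Let $m(u,w)=nM(u,w)/(|S||T|)$ for $u\in S$ and $w\in T$. Since the sets are balanced, $m$ has row sums $(1\pm\eta)/|S|$ and column sums $(1\pm\eta)/|T|$. For a function $f$ on $S$ or on $T$, let $\bar f$ and $\|f\|_2$ be its mean and $L^2$ norm under the uniform probability measure. Writing $M=J+(M-J)$, we get
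\begin{equation}\label{bil}
\Big|\sum_{u,w}m(u,w)f(u)g(w)-\bar f\,\bar g\Big|\le(1-\g/2)\|f\|_2\|g\|_2
\end{equation}
for all $f$ on $S$ and $g$ on $T$.

Let $X\subseteq S$ and $Y\subseteq T$ be arbitrary, with relative sizes $a$ and $b$. Put $\Theta=\min\{a+b,2-a-b\}$. Let $m^+$ be the sum of $m$ over $X\times(T\setminus Y)$, and let $m^-$ be its sum over $(S\setminus X)\times Y$.

Take $f=1_X-a$ and $g=1_Y-a$. Then $\bar f=0$ and $\|f\|_2^2+\|g\|_2^2=a+b-2ab\ge\Theta/2$. By \eqref{bil},
\[
m^++m^-=\sum_{u,w}m(u,w)(f(u)-g(w))^2\ge\Big(\frac\g2-\eta\Big)\big(\|f\|_2^2+\|g\|_2^2\big)\ge\frac\g5\Theta.
\]
Next, $m^+-m^-$ is the total of the rows in $X$ minus the total of the columns in $Y$. It is also the total of the columns outside $Y$ minus the total of the rows outside $X$. Using the better of the two resulting estimates,
\begin{equation}\label{diff}
m^+-m^-\ge a-b-\eta\Theta.
\end{equation}
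Adding the last two inequalities gives
\begin{equation}\label{key}
2m^+\ge a-b+\frac\g6\Theta.
\end{equation}
Part (a) is the case $m^+=0$ of \eqref{key}.

By the max-flow min-cut theorem, Part (b) holds provided that $a-b\le\kappa m^+$ for all $X$ and $Y$. We may assume that $a>b$. Then \eqref{key} gives $\Theta\le12m^+/\g$, and \eqref{diff} gives $a-b\le m^++\eta\Theta\le\kappa m^+$.\qed

\subsection{Proof of Lemma \ref{mix}}
Define functions $f_j$ on $S_j$ by
\[
f_1(s)=nM_0(u,s),\qquad f_{j+1}(w)=\frac n{|S_j|}\sum_{s\in S_j}f_j(s)M_j(s,w).
\]
Since the sets are balanced, $\bar f_j=(1\pm\eta)^j=1+o(1)$. The linear map taking $f_j$ to $f_{j+1}$ sends the constant function $1$ to a function with values $1\pm\eta$. By \eqref{bil}, it multiplies the $L^2$ norm of a function of mean zero by at most $1-\g/2$. Hence
\[
\|f_{j+1}-\bar f_{j+1}\|_2\le\|f_{j+1}-\bar f_j\|_2\le(1-\g/2)\|f_j-\bar f_j\|_2+2\eta.
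\]
As $\|f_1\|_2\le n$, we get $\|f_j-\bar f_j\|_2\le ne^{-\g(j-1)/2}+4\eta/\g$. This is $o(1)$ when $j-1\ge L/7$.

Define $f_j'$ on $S_j$ in the same way, starting from $v$ and working backwards with the transposed matrices. For $j=\lceil\ell/2\rceil$, both $j-1$ and $\ell-j$ are at least $L/7$. So $f_j$ and $f'_j$ are both within $o(1)$ of the constant function $1$ in $L^2$. Finally, $n\,\omega(u,v)$ is the mean of $f_jf'_j$ over $S_j$, which is therefore $1+o(1)$.\qed

\section{Concluding remarks}
The main question left open is whether Theorem \ref{th1} holds when $d$ is a large constant depending only on $\g$. Our proof needs every vertex to have about the expected number of neighbors in a random set, in every color. In its present form it therefore cannot go below $d=\log n$. A more modest aim is to prove Theorem \ref{th4} for $\alpha_{\min}p\ge C\log n/n$, which would be best possible up to the value of $C$.

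Step 3 shows that a state is realizable without saying how to realize it. It would be interesting to know whether the cycles of Theorem \ref{th1} can be found in polynomial time. One can also ask for color patterns on other spanning graphs. The case of bounded degree trees was raised, for dense graphs, in \cite{BMPS}.

\end{document}
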